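# String Junctions and High-Spin BPS States in Minahan–Nemeschansky Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the string junctions ending on a D3-brane probe of an $E_6$, $E_7$ or $E_8$ 7-brane, keeping track of spin and flavor. The spin is bounded by a function linear in the squared mass. At large charge we determine the exact multiplicities near this bound, to a depth that grows linearly with the charge. They are given by a level one affine $E_r$ character times two free bosons. We also show that the selection rule conjectured for these theories by Distler, Martone and Neitzke is not sufficient.

## 1. Introduction

A D3-brane near a collection of 7-branes carries an $N=2$ theory of rank one, whose BPS particles are webs of $(p,q)$ strings. Bergman and Fayyazuddin [1] used this picture to construct the spectrum of pure $SU(2)$ Seiberg–Witten theory and to describe its decays. Their construction also allowed junctions that are absent from the field theory. These were excluded in [2,3] using intersection numbers. In particular, a junction $J$ whose charge is $n$ times a primitive charge must satisfy $J^2\ge n-2$. This bound reproduces the weak coupling spectrum of $SU(2)$ with $N_f\le4$ flavors [3].

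Much less is known when the 7-branes form an $E_r$ singularity, $r=6,7,8$. The probe then carries a Minahan–Nemeschansky theory [4]. Spectral networks give the unrefined indices of the $E_6$ and $E_7$ theories along a few rays in the charge lattice [5,6]. Those results were consistent with "spin purity", the hypothesis that the spin depends only on $n$. Distler, Martone and Neitzke [7] conjectured which flavor representations occur at any charge, and asked for a rule giving the multiplicities of junctions of higher genus.

In this paper we find the multiplicities near the highest spin, for all large charges in all three theories. Let $\Omega(J;z)$ be the protected spin character, and put $t=z^{-2}$ and $(t)_n=\prod_{j=1}^n(1-t^j)$. We prove that
$$
\Omega(J;z)= z^{J^2+1}\left[\frac{1-t}{(t)_\infty^{\,r+2}}+\dots\right],
$$
with a bound on the order of the omitted terms. The exponent $r+2$ is the number of 7-branes. The one physical input is that junctions are counted by the Kontsevich–Soibelman wall-crossing formula [8].

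Similar product formulas are known for Hilbert schemes and M2-branes on surfaces [9], for sheaves on rational surfaces [10], and for refined tropical invariants of toric surfaces [11]. Affine $E_8$ characters appear in the E-string [12], and BPS Regge trajectories were found in higher rank Yang–Mills theory in [13]. These results do not cover the present problem, where the strings have arbitrary $(p,q)$ charge and can wind around the 7-branes.

Section 2 reviews the counting of junctions and states the theorem. Section 3 bounds the spin and follows a junction past one 7-brane. Section 4 shows that the leading multiplicities are insensitive to the electromagnetic charge, and section 5 computes them in one direction. Section 6 completes the proof and discusses flavor representations. Section 7 contains our conclusions.

## 2. Review of the 3-brane probe

The $E_r$ singularity splits into $N=r+2$ 7-branes [14]. We list them in the order $C,C,B,A,\dots,A$, with charges
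$$
v_C=(-1,1),\qquad v_B=(-1,-1),\qquad v_A=(1,0).
$$
Up to overall signs, these are the conventions of [3,7] with $q\to-q$. A junction is an element $J=\sum Q_ie_i$ of $\Gamma=\mathbb Z^N$, where $Q_i$ counts the prongs on brane $i$. Its electromagnetic charge is $\gamma=\sum Q_iv_i$, and $\langle J,J'\rangle=\det(\gamma,\gamma')$.

### Counting junctions

At a fixed phase of the central charge, strings are straight lines in flat coordinates on the Coulomb branch. The spectrum far from the 7-branes does not depend on their positions. We can therefore slide each brane to infinity along its own string. Brane $i$ then sends a string into the plane in the direction $v_i$, and the outgoing strings are fixed by wall-crossing [8,15].

Let $x^Jx^{J'}=z^{\langle J,J'\rangle}x^{J+J'}$. A *state* $s$ has a charge $J$ and a spin $m=2J_3$, and contributes the factor
$$
\mathbb E_s=\prod_{j\ge0}(1+z^{m-1-2j}x^J)\quad(m\text{ even}),\qquad
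\mathbb E_s=\prod_{j\ge0}(1-z^{m-1-2j}x^J)^{-1}\quad(m\text{ odd}).
$$
All coefficients of $\mathbb E_s$ are non-negative. We write $\mathbb E_i$ for the factor of the state $(e_i,0)$.

Let $\tau_i=\arg v_i-\pi$ be the angle at which string $i$ enters. Let $U_\phi$ be the product of the factors of the outgoing states with direction $\phi$. The wall-crossing formula is
$$
\prod_{0\le\phi<2\pi}X_\phi=1,\qquad X_\phi=U_\phi^{-1}\prod_{\tau_i\equiv\phi}\mathbb E_i , \tag{2.1}
$$
with $\phi$ increasing from left to right. It determines the $U_\phi$ uniquely, order by order in the number of prongs.

We define $\Omega(J;z)=\sum z^m$, summed over the outgoing states of charge $J$. We also include the $N$ states $(-e_i,0)$, which leave the 7-branes in the opposite direction. The ordinary index is $\Omega(J;-1)$.

If $D=\langle J_s,K\rangle>0$, direct computation gives
$$
\mathbb E_s\,x^K\,\mathbb E_s^{-1}=\sum_{k\ge0}\Sigma_k\,x^{K+kJ_s}. \tag{2.2}
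$$
Here $\Sigma_k$ is the elementary ($m$ even) or complete ($m$ odd) symmetric polynomial in $z^{m+D-1},z^{m+D-3},\dots,z^{m-D+1}$. For $\langle K,J_s\rangle>0$ the same formula holds with $\mathbb E_s$ inverted.

### The intersection form

Extend the labels periodically to $a\in\mathbb Z$, with $\tau_{a+N}=\tau_a+2\pi$ and $\tau_1\le\dots\le\tau_N=\pi$. The *window* $a$ consists of the branes $a-N+1,\dots,a$, in this order. It defines the form
$$
I_a(J,J')=-\sum_iQ_iQ_i'+\sum_{i<j}Q_iQ'_j\langle v_i,v_j\rangle , \tag{2.3}
$$
which obeys $I_a(J,J')-I_a(J',J)=\langle J,J'\rangle$. A junction leaving at an angle between $\tau_a$ and $\tau_{a+1}$ has self-intersection $J^2=I_a(J,J)$ [14].

For $d=\langle K,e_a\rangle$ and any real $k$,
$$
I_a(K+ke_a,K+ke_a)=I_{a-1}(K,K)+(k+2Q_a(K))(d-k). \tag{2.4}
$$
Thus the monodromy $T_aK=K+de_a$ carries $I_{a-1}$ to $I_a$.

We use the $T_a$ to express all charges in the window $N$, and write $I=I_N$. The junctions with $\gamma=0$ form the $E_r$ root lattice. Writing $J=(\gamma,\lambda)$, where $\lambda$ is the flavor weight, one has $J^2=|\gamma|^2-\lambda^2$ with the following norms [3,14]:

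| | $\lVert(p,q)\rVert^2$ | $\omega$ | $\ell$ |
|---|---|---|---|
| $E_6$ | $\frac13p^2+pq+q^2$ | $\pi/3$ | $1/\sqrt3$ |
| $E_7$ | $\frac12p^2+2pq+\frac52q^2$ | $\pi/4$ | $1/\sqrt2$ |
| $E_8$ | $p^2+5pq+7q^2$ | $\pi/6$ | $1$ |

The norm $|\gamma|$ is proportional to the mass, and $\ell$ is its smallest nonzero value. In this metric the directions form a cone of total angle $2\omega$ (Appendix A). The total monodromy $R$ rotates $\gamma$ by $2\omega$ and fixes $\lambda$.

For two junctions at relative angle $\theta$ on the cone, define
$$
J\circ K=|\gamma||\gamma_K|\,\mathcal G(\theta)-\lambda\cdot\lambda_K,\qquad
\mathcal G(\theta)=\frac{\cos(\theta-\omega)}{\cos\omega}\quad(0\le\theta\le2\omega), \tag{2.5}
$$
with $\mathcal G$ extended periodically. Note that $J\circ J=J^2$. The *depth* of $J$ is
$$
\delta(J)=\inf\left\{\frac{J\circ K}{|\gamma_K|}\;:\;K\in\Gamma,\ \gamma_K\ne0,\ K^2\ge-1\right\}.
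$$
It is a Lipschitz function of $\gamma$, and
$$
|\gamma|-2|\lambda|\le\delta(J)\le|\gamma| . \tag{2.6}
$$
The lower bound follows from $\mathcal G\ge1$ and $|\lambda_K|\le2|\gamma_K|$. For the upper bound, take $K$ to be a flavor singlet parallel to $\gamma$.

**Theorem 1.** *Let $J=(\gamma,\lambda)$ with $\gamma\neq0$, and write $\Omega(J;z)=z^{J^2+1}P_J(t)$.*

*(i) $P_J$ is a polynomial in $t$ with non-negative integer coefficients. It vanishes if $J^2<-1$.*

*(ii) There is a constant $\kappa$, depending only on $r$, such that*
$$
P_J(t)=\frac{1-t}{(t)_\infty^{\,r+2}}+O\!\left(t^{\,\ell\,\delta(J)-\kappa}\right). \tag{2.7}
$$

Here $O(t^\nu)$ denotes a series containing no power of $t$ below $\nu$. The lower coefficients are therefore given exactly.

## 3. Junctions in the 7-brane background

We solve (2.1) by treating $\phi\in\mathbb R$ as a time. Geometrically, all strings circulate counterclockwise about the origin, and we record those crossing a rotating half-line. We first keep the branes $a\in\mathbb Z$ distinct, and discard terms with more than some fixed number of prongs.

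At time $\phi$ we hold a word $G_\phi$ in the factors $\mathbb E_s$. Its states have directions in $(\phi,\phi+\pi]$, non-increasing from left to right. Two kinds of event occur, in this order if they are simultaneous.

- *Escape.* States with direction $\phi$ are removed from the right end. Their product is $U_\phi$.
- *Entry.* At $\phi=\tau_a$ we multiply on the right by $\mathbb E_a$ and restore the ordering.

The ordering is restored by exchanging adjacent pairs. An exchange retains both states and creates bound states between them, with non-negative multiplicities (Appendix B). Bound states have more prongs than their parents, so the process terminates. The ordered form of a word is unique, so the result does not depend on the sequence of exchanges.

By induction on exchanges, a state with $k$ prongs escapes within a time $k\pi$ of the entry of its first prong. We may therefore start arbitrarily early, and the result is periodic. On identifying $a$ with $a+N$ we have $G_{\phi+}=G_{\phi-}X_\phi$ and $G_{\phi+2\pi}=G_\phi$. This is (2.1).

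**Lemma 1.** *If a state of charge $J\in\Gamma$ and spin $m$ is present just after the entry of brane $a$, then $I_a(J,J)\ge-1$, and $I_a(J,J)+1-m$ is even and non-negative.*

The proof is in Appendix B. Applied to escaping states, the lemma gives part (i) of Theorem 1.

Let $P_a(J)=z^{-I_a(J,J)-1}\sum z^m$, summed over the states of charge $J$ present just after the entry of brane $a$. By Lemma 1 this is a polynomial in $t$.

**Lemma 2.** *Let $e=e_a$, $Q=Q_a(J)$ and $d=\langle J,e\rangle$. Suppose that $0<d\le2|\gamma|$, where $|\gamma|$ and $\lambda$ are computed with $I_a$. Then*
$$
P_a(J)=\sum_{k=0}^{\min(Q,d)}t^{(Q-k)(d-k)}\frac{(t)_d}{(t)_k(t)_{d-k}}\,P_{a-1}(J-ke)+O(t^\eta), \tag{3.1}
$$
*where*
$$
\eta=\frac{|\gamma|^2-d^2/4}{2d}-\frac{\lambda^2}2 .
$$

*Proof.* Let $G$ be the word before the entry. The states in question are those of $\mathbb E_a^{-1}G\,\mathbb E_a$. Each is built from $k$ new prongs and from states $K_1,\dots,K_h$ of $G$, with repetitions allowed. By (2.2) and (2.4), the terms with $h=1$ give the sum in (3.1).

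Let $h\ge2$. Conjugation turns a state $K$ of $G$ into terms whose directions lie between those of $K$ and $T_aK$. The states for which this interval misses the direction of $J$ form an initial and a final segment of $G$. They do not affect the factor in the direction of $J$.

Put $d_n=\langle K_n,e\rangle$, so that $d_n\geq1$ and $\sum d_n=d$. By the previous paragraph there is $y_n\in[0,1]$ such that $\hat K_n=K_n+y_nd_ne$ has electromagnetic charge $(d_n/d)\gamma$. Hence
$$
k=\sum_n y_nd_n,\qquad \langle K_n,K_{n'}\rangle=d_nd_{n'}(y_n-y_{n'}).
$$
All coefficients are non-negative. The spin $m$ of the new state is therefore bounded by the degree of the corresponding monomial of $G\,\mathbb E_a$:
$$
\begin{aligned}
m-1&\le\sum_n(m_n-1)-\sum_{n<n'}|\langle K_n,K_{n'}\rangle|+k(d-k)\\
&=\sum_n\big[m_n-1+d_n^2y_n(1-y_n)\big]+2\sum_{n<n'}d_nd_{n'}\min(y_n,y_{n'})\big(1-\max(y_n,y_{n'})\big).
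\end{aligned}
$$
By Lemma 1 and (2.4), the square bracket is at most $I_a(\hat K_n,\hat K_n)\le(d_n/d)^2|\gamma|^2$. Also $\min\cdot(1-\max)\le1/4$. Thus
$$
m-1\le|\gamma|^2-2\left(|\gamma|^2-\frac{d^2}4\right)\sum_{n<n'}\frac{d_nd_{n'}}{d^2}.
$$
The last sum is at least $(d-1)/d^2\ge1/(2d)$, which proves the lemma. ∎

## 4. Shifting the electromagnetic charge

Let $\Lambda=(R-1)\mathbb Z^2$. Every $\xi\in\Lambda$ is the charge of a flavor singlet (Appendix A), so we may add it to $\gamma$ without changing $\lambda$.

**Lemma 3.** *For each $\xi\in\Lambda$ there is a constant $\kappa_\xi$ such that, for every $J=(\gamma,\lambda)$,*
$$
P_{(\gamma+\xi,\lambda)}=P_{(\gamma,\lambda)}+O\!\left(t^{\,\ell\delta(J)-\kappa_\xi}\right).
$$

The proof sends one extra string past the 7-branes, first on one side and then on the other. This is the consistency argument used for broken lines and framed BPS states [15,16]. We may assume that $\delta(J)$, and hence $|\gamma|$, is large.

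### The extra string

Add a generator $e_\star$ with charge $-w\in\mathbb Z^2$, entering at the angle of $w$. Let $X(\phi)$ be the partial product of (2.1) starting from this angle. By (2.1) it is periodic. Consider the equation
$$
x^{e_\star}=\sum_{0\le\phi<2\pi}X(\phi)H_\phi X(\phi)^{-1}, \tag{4.1}
$$
where $H_\phi$ contains only charges $e_\star+\sum Q_ie_i$, $Q_i\ge0$, of direction $\phi$. Induction on the number of prongs shows that it has at most one solution.

We can construct a solution by increasing $\phi$. Start with $x^{e_\star}$, conjugate by each $X_\phi$ in turn, and move a monomial into $H_\phi$ when its direction equals $\phi$. We can equally well decrease $\phi$. The two answers must agree.

By (2.2), every conjugation in either construction has non-negative coefficients. Conjugation by $\mathbb E_a$ amounts to applying the monodromy and then absorbing copies of the state $-e_a$. We give $e_\star$ flavor weight zero, which is preserved by a full turn (Appendix A).

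On the cone, both constructions therefore count strings that start with charge $-w$, absorb BPS states $J_1,\dots,J_h$ in angular order, and leave after turning through at most $\pi$. The final charge is defined up to $R$. Let $D_n$ be the absolute value of the pairing of $J_n$ with the string where it is absorbed. By (2.2) and Lemma 1, the degree in $z$ of such a term satisfies
$$
\deg\le\sum_n(J_n^2+D_n). \tag{4.2}
$$

From now on angles are measured in the metric $|\gamma|$, with $w$ at angle $0$. Choose $w$ within a bounded distance of the vector of length $L$ lying at an angle $\omega$ clockwise from $\gamma$. Here $L$ is a large constant, and $O(1)$ denotes a bound depending only on $L$ and $r$.

We compare the coefficients of the final charge $(\hat\gamma,\lambda)$, where $\hat\gamma=\gamma-w$. Its angle $\hat\phi$ is close to $\omega$. The counterclockwise string starts at $w$, and we may start the clockwise one at $Rw$.

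In the two *main terms* the string absorbs one state and leaves at $\hat\phi$. The absorbed charges are $J$ and $J'=(\gamma+(R-1)w,\lambda)$, respectively. Put $d=\langle w,\hat\gamma\rangle$ and $d'=\langle\hat\gamma,Rw\rangle$. Both exceed $|\gamma|$ if $L$ is large.

Extend $\circ$ bilinearly to formal sums of pairs $[\gamma,\lambda]$, and let $\beta=[w,0]+[\hat\gamma,\lambda]$. Then (2.5) and (A.1) give
$$
\beta\circ\beta=J^2+d=J'^2+d'.
$$
The main terms are thus
$$
z^{\beta\circ\beta}\,\frac{1-t^d}{1-t}\,P_J
\qquad\text{and}\qquad
z^{\beta\circ\beta}\,\frac{1-t^{d'}}{1-t}\,P_{J'} . \tag{4.3}
$$

### The other terms

We estimate the counterclockwise terms. The clockwise estimate is the mirror image.

Suppose first that $h=1$ and the string leaves at $\hat\phi+2\omega j\le\pi$, with $j\ge1$. By (4.2),
$$
\beta\circ\beta-\deg\ \ge\ 2|w||\hat\gamma|\,\frac{\cos(\hat\phi-\omega)-\cos(\hat\phi+2\omega j-\omega)}{\cos\omega}\ \ge\ 2d .
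$$

For a general term, let $\gamma(\phi)$ be the charge of the string at angle $\phi$. Put $g(\phi)=\langle e^{i\phi},\gamma(\phi)\rangle$, with $g=0$ before the string enters and after it leaves. Then
$$
0\le g\le2|w|\tan\omega,\qquad D_n=|\gamma_n|\,g(\phi_n),
$$
where $\phi_n$ is the angle of $J_n$. The upper bound holds because each absorbed charge contributes negatively to $g$.

The charge always jumps in the radial direction, so
$$
g''+g=2\tan\omega\,\Big(|w|\,\delta_0+|\hat\gamma|\,\delta_{\rm exit}-\sum_n|\gamma_n|\,\delta_{\phi_n}\Big).
$$
The function $\mathcal G$ is the unique $2\omega$-periodic solution of $\mathcal G''+\mathcal G=2\tan\omega\,\delta_0$. Put $F=\sum_n[\gamma_n,\lambda_n]$ and $\bar g(\phi)=\sum_jg(\phi+2\omega j)$. It follows that for every $K$, at angle $\phi_K$,
$$
(\beta-F)\circ K=|\gamma_K|\,\bar g(\phi_K),\qquad 0\le\bar g\le O(1). \tag{4.4}
$$

Hence $\beta\circ(\beta-F)\ge0$ and $F\circ(\beta-F)\ge\sum D_n$. Together with (4.2), this gives
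$$
\beta\circ\beta-\deg\ \ge\ F\circ F-\sum_nJ_n^2 . \tag{4.5}
$$

Applying (4.4) to the main term gives $\beta\circ K\ge J\circ K$. Applying it to the term under study then gives
$$
Y_n:=F\circ J_n\ge\delta'|\gamma_n|,\qquad \delta'=\delta(J)-O(1).
$$
We have $\sum|\gamma_n|\ge|\gamma|-2|w|$. After enlarging the $O(1)$ in $\delta'$, (2.6) therefore implies
$$
Y:=F\circ F=\sum Y_n\ge\delta'^2,\qquad Y_n\ge\ell\delta' .
$$

The Fourier coefficients of $\mathcal G$ are positive multiples of $1/(1-\pi^2k^2/\omega^2)$, and only the one with $k=0$ is positive. The form $\circ$ thus has a single positive direction, and $J_n^2\le Y_n^2/Y$. For $h\ge2$ the right side of (4.5) is then at least
$$
\frac2Y\sum_{n<n'}Y_nY_{n'}\ \ge\ 2\ell\delta'\Big(1-\frac{\ell\delta'}Y\Big)\ \ge\ 2\ell\delta'-2 .
$$

Every term other than (4.3) is therefore of relative order $O(t^{\ell\delta(J)-O(1)})$, and so is $P_J-P_{J'}$. Finally, write $\xi=(R-1)(w_1-w_2)$ with $w_1$ and $w_2$ both chosen as above. Applying the result at $\gamma$ with $w_1$, and at $\gamma+\xi$ with $w_2$, proves Lemma 3. ∎

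## 5. A solvable direction

Consider the singlet
$$
S=e_{C_1}+e_{C_2}+3e_B+\sum_ie_{A_i},\qquad \gamma_S=(r-6,-1),\qquad S^2=|\gamma_S|^2=1 .
$$
It satisfies $I(S,e_{A_i})=0$. Fix an integer $\nu$, and a junction $J_0$ with $I(J_0,e_{A_i})\ge\nu$ for all $i$. Put $J_M=J_0+MS$.

**Lemma 4.** *For all sufficiently large $M$,*
$$
P_{J_M}=\frac{1-t}{(t)_\infty^{\,r+2}}+O(t^\nu).
$$

*Proof.* We follow the junction backwards in time, using Lemma 2. At every step we will have $|\gamma|=M+O(1)$, $d\le M+O(1)$ and $\lambda=O(1)$. Hence $\eta\to\infty$ as $M\to\infty$.

*The last entries.* After the entry of brane $N$, the junction $J_M$ is transported by the $T_a$ until it escapes. For $S$ the successive values of $d$ are as follows.

- For $E_6$, it escapes before any further entry.
- For $E_7$, $d=0$ at the two $C$ branes.
- For $E_8$, $d=1$ at $C,C,B$, where the charge turns from $(2,-1)$ to $(0,1)$ and then $(-1,0)$. After that $d=0$ at the $A$ branes.

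So at each entry that $J_M$ meets, $d\le M+O(1)$. Moreover $Q-d$ is the corresponding prong number of $J_M$, which is at least $M+O(1)$. Only $k=d$ survives in (3.1), and $P_{J_M}=P_N(J_M)+O(t^\nu)$.

*The $A$ branes.* At each of the entries $N,N-1,\dots,4$ we have $d=M+O(1)$ and $d-Q=I(J_0,e_{A_i})\ge\nu$. Only $k=Q$ survives in (3.1), with coefficient $1/(t)_\infty+O(t^\nu)$. The flavor weight changes by a bounded amount, because $d-Q$ is bounded. Therefore
$$
P_N(J_M)=(t)_\infty^{-(r-1)}\,P_3(K)+O(t^\nu), \tag{5.1}
$$
where $K$ has no $A$ prongs and has $C,C,B$ prong numbers $(c_1,c_2,b)=(M,M,3M)+O(1)$.

*The remaining three branes.* States made only of $C$ and $B$ prongs escape before the $C$ branes enter again. So $P_3(K)$ is found by ordering the word $\mathbb E_1\mathbb E_2\mathbb E_3$. The coefficient of $x^K$ in this word is
$$
\frac{z^{I(K,K)}}{(t)_{c_1}(t)_{c_2}(t)_b}. \tag{5.2}
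$$
Single states contribute $z^{I(K,K)}P_3(K)/(1-t)$ to (5.2). Terms made of several copies of one state have degree at most $I(K,K)/2$, and are negligible because $I(K,K)\sim M^2$.

Any other term splits into a nonzero left part $K''$ and a nonzero right part $K'$. By positivity, the degree of each part is bounded by that of (5.2) for its own charge. The term is thus of relative order $O(t^{I(K',K'')})$.

Put $c=c_1+c_2$ and $s=b/c$, so that $s\to3/2$. The ordering by direction gives $b'\le sc'$ and $c''\le b''/s$. Hence
$$
I(K',K'')=2c'b''-b'b''-c_1'c_1''-c_2'c_2''\ \ge\ c'b''\Big(2-s-\frac1{2s}\Big)-\frac{(c_1-c_2)^2}8 .
$$
The bracket tends to $1/6$. Also $c',b''\ge1$ and $c'+b''/s\ge c$, so $c'b''\to\infty$. We conclude that $P_3(K)\to(1-t)/(t)_\infty^3$, and (5.1) gives the lemma. ∎

## 6. The high-spin spectrum

*Proof of Theorem 1(ii).* Starting from $J=(\gamma,\lambda)$, move through the coset $\gamma+\Lambda$ in steps taken from a fixed finite set.

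First stay within a bounded distance of the ray $\{u\gamma:u\ge1\}$. The depth does not decrease along this ray, so it stays above $\delta(J)-O(1)$ on our path. Once the norm of the charge exceeds $\delta(J)+2|\lambda|$, the bound (2.6) lets us move in any direction outside that radius. We can thus reach a junction $J_0+MS$ of section 5, with $\nu$ and $M$ as large as we wish. A suitable $J_0$ exists in the coset by (A.2).

By Lemma 3, each step preserves $P_J$ up to $O(t^{\ell\delta(J)-\kappa})$, with the same $\kappa$ throughout. These are exact equalities of coefficients, so no error accumulates. Lemma 4 gives (2.7). ∎

### Regge trajectories

Fix $\gamma$. The weights $\lambda$ for which $(\gamma,\lambda)\in\Gamma$ form a coset of the root lattice. The corresponding level one character of affine $E_r$ is
$$
{\rm ch}_\gamma(t)=(t)_\infty^{-r}\sum_\lambda t^{\lambda^2/2}e^\lambda .
$$

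**Corollary.** *There is a constant $\kappa'$ such that, for every $\gamma\ne0$,*
$$
\sum_\lambda\Omega(\gamma,\lambda;z)\,e^\lambda=z^{|\gamma|^2+1}\left[\frac{1-t}{(t)_\infty^2}\,{\rm ch}_\gamma(t)+O\!\left(t^{\,\ell|\gamma|-\kappa'}\right)\right].
$$

*Proof.* By (2.6) and (2.7), the error at weight $\lambda$ has order at least $\lambda^2/2+\ell(|\gamma|-2|\lambda|)-\kappa$. This is at least $\ell|\gamma|-\kappa-2$. ∎

To count spin multiplets, we multiply by $1-t$. As usual, the center of mass half-hypermultiplet is removed and the states are taken to be $SU(2)_R$ singlets. For $h<\ell|\gamma|-\kappa'$, the multiplets of spin $j=\frac12(|\gamma|^2+1)-h$ then form the coefficient of $t^h$ in
$$
{\rm ch}_\gamma(t)\prod_{n\ge2}(1-t^n)^{-2}.
$$
For example, at every sufficiently large charge the $E_8$ spectrum begins as follows.

| spin | flavor representation |
|---|---|
| $\frac12(\lVert\gamma\rVert^2+1)$ | $\mathbf 1$ |
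| $\frac12(\lVert\gamma\rVert^2+1)-1$ | $\mathbf{248}$ |
| $\frac12(\lVert\gamma\rVert^2+1)-2$ | $\mathbf{3875}+\mathbf{248}+3\times\mathbf1$ |

The highest spin grows linearly with the squared mass, even for primitive charges. This rules out spin purity in all three theories.

### The selection rule

The conjecture of [7] states that $J$ is BPS if $J^2\ge n-2$ and $J$ has non-negative intersection with every other BPS junction of *parallel* charge. In particular, all junctions with $n=1$ and $J^2=-1$ are taken to be BPS.

By (2.1), a BPS junction other than $-e_i$ has no negative prong number. Consider
$$
J=S-2e_{A_1},\qquad \gamma=(r-8,-1),\qquad J^2=-1 .
$$
Its direction lies in the window $N$ and it has $Q_{A_1}=-1$, so $\Omega(J;z)=0$. Its weight is twice that of a single string. The representations $\mathbf{351'}$ of $E_6$ (up to conjugation), $\mathbf{1463}$ of $E_7$ and $\mathbf{27000}$ of $E_8$ are therefore absent at this charge, although the conjecture predicts them.

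The failure persists at higher genus. For $l\ge2$ take
$$
J=l(e_{C_1}+e_{C_2})+(2l+1)e_B-e_{A_1},\qquad\gamma=(-4l-2,-1),\qquad J^2=2l^2-3 .
$$
This junction is absent for the same reason. Yet it has non-negative intersection with every parallel $J'$ obeying $J'^2\ge n'-2$. For $n'=1$ this follows from $2J\circ J'=J^2+J'^2+(\lambda-\lambda')^2$, and for $n'\ge2$ from the Cauchy–Schwarz inequality.

What the conjecture omits is the intersection with junctions of non-parallel charge. Indeed $Q_{A_1}=J\circ(-e_{A_1})$. Conversely, Theorem 1 shows that $J$ is BPS whenever $\delta(J)>\kappa/\ell$. In that case its highest spin is $(J^2+1)/2$, and this spin occurs exactly once.

## 7. Conclusions

We have determined the spin and flavor content of the three Minahan–Nemeschansky spectra near the leading Regge trajectory. At large charge, each of the $r+2$ 7-branes contributes one tower of bosonic oscillators. Of these, $r$ combine with the flavor lattice into an affine $E_r$ character.

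We have not computed the constant $\kappa$. Part (ii) of the theorem therefore says nothing about any particular small charge, or about junctions of small depth. It also leaves open the multiplicities of spins far below the maximum. In section 4 the first corrections to (2.7) can arise when the extra string absorbs a light hypermultiplet, and summing those terms might extend the range considerably.

## Appendix A

Here we collect the facts about the cone and about singlets.

The $A$, $C$ and $B$ branes enter in the directions $(-1,0)$, $(1,-1)$ and $(1,1)$. Carried back to the window $N$, the successive entry directions become
$$
(-1,0),\quad(1,-1),\quad(5,-3),\quad(2,-1),
$$
where the last is the next entry of the $A$ branes. The first and last vectors both have norm $\ell$, and they make an angle $2\omega$. The monodromy $R$ preserves $I$ and fixes the junctions with $\gamma=0$. It is therefore the rotation by $2\omega$, acting trivially on $\lambda$.

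The determinant of the metric is $1/(4\tan^2\omega)$. For two charges at angle $\theta$ this gives
$$
\langle\gamma,\gamma'\rangle=2\tan\omega\,|\gamma||\gamma'|\sin\theta . \tag{A.1}
$$

Transporting an external charge $u\in\mathbb Z^2$ through one window creates the junction $K_u=\sum d_ie_i$, where $d_i=\langle u+\sum_{j<i}d_jv_j,\,v_i\rangle$. From (2.3),
$$
I(K_u,e_i)=\langle v_i,u\rangle . \tag{A.2}
$$
Thus $K_u$ is orthogonal to all junctions with $\gamma=0$, and is a flavor singlet. Its charge is $(R^{-1}-1)u$, and these charges fill out $\Lambda$. We have $S=K_{(1,0)}$, while adding $K_{(0,1)}$ raises each $I(\,\cdot\,,e_{A_i})$ by one.

## Appendix B

In this appendix we prove Lemma 1. We first describe a single exchange and show that it preserves certain inequalities. We then compare the different windings of a junction.

**Step 1: one exchange.** Consider $\mathbb E_{s_1}\mathbb E_{s_2}$ with $D=\langle J_1,J_2\rangle>0$. Let $\epsilon_i\in\{0,1\}$ be the parity of $m_i$. Following Davison and Mandel [17], take the quiver with two vertices, $\epsilon_i$ loops at vertex $i$, and $D$ arrows from $1$ to $2$. Its Euler form is
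$$
\chi(\mathbf n,\mathbf n')=\sum_i(1-\epsilon_i)n_in_i'-Dn_1n_2' .
$$
After rescaling $x^{J_i}$ by $z^{m_i-\epsilon_i}$, our product is the generating series of all representations of this quiver.

We use the following result [17,18]. The reordered product contains states only for those dimension vectors $\mathbf n$ that admit a stable representation. There is then one state for each basis element of the compactly supported intersection cohomology of the semistable moduli space. This space has dimension $1-\chi(\mathbf n,\mathbf n)$, and its cohomology lies in even degrees. A class of degree $2i$ gives a state with
$$
J=n_1J_1+n_2J_2,\qquad m=2i-\big(1-\chi(\mathbf n,\mathbf n)\big)+\sum_jn_j(m_j-\epsilon_j). \tag{B.1}
$$
Slopes increase from left to right. The vectors $(1,0)$ and $(0,1)$ return the original two states.

Suppose a state with vector $\mathbf n'$ stands to the right of one with vector $\mathbf n$. Then
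$$
\chi(\mathbf n',\mathbf n)\le0 . \tag{B.2}
$$
If $\mathbf n\ne\mathbf n'$, this holds because there is no nonzero map from a stable representation to a different one of smaller or equal slope. If $\mathbf n=\mathbf n'$, the moduli space carries two states, so it is not a point and $\chi(\mathbf n,\mathbf n)\le0$.

**Step 2: the inequalities.** Keep all branes $a\in\mathbb Z$ distinct, and let $\tilde I$ be the form (2.3) summed over all of them. We claim that every word in the process satisfies two conditions:

(a) $\tilde I(J_{s'},J_s)\ge0$ whenever $s'$ stands to the right of $s$;

(b) $\tilde I(J_s,J_s)\ge-1$, and $\tilde I(J_s,J_s)+1-m_s$ is even and non-negative.

Escapes preserve these conditions. So do entries, since $\tilde I(e_a,J)=0$ when $J$ involves only earlier branes.

In an exchange, (a) and (b) imply $\tilde I\ge-\chi$ on non-negative combinations of $J_1$ and $J_2$. Condition (a) for two of the resulting states then follows from (B.2). For one resulting state and one spectator it follows by linearity.

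To check (b), put $b_j=\tilde I(J_j,J_j)+1-\epsilon_j$. This number is even and non-negative, and $m_j-\epsilon_j\le b_j$. We have
$$
\tilde I(J,J)=-\chi(\mathbf n,\mathbf n)+\sum_jn_j^2b_j+2n_1n_2\,\tilde I(J_2,J_1).
$$
Comparison with (B.1), where $i\le1-\chi(\mathbf n,\mathbf n)$, gives (b).

**Step 3: escaping states.** Let $s$ escape at time $\phi$, and let $a$ be the last brane to have entered. Let $\sigma$ shift the brane labels by $N$. Write the charge of $s$ as $\tilde J=\sum_{l\ge0}\sigma^{-l}J_l$, with each $J_l$ in the window $a$. Its image in $\Gamma$ is $J=\sum J_l$.

The pairing $\tilde I(\sigma^{-l}K,\sigma^{-n}K')$ equals $I_a(K,K')$ for $l=n$, equals $\langle K,K'\rangle$ for $l>n$, and vanishes for $l<n$. Therefore
$$
I_a(J,J)-\tilde I(\tilde J,\tilde J)=2\sum_{l<n}I_a(J_l,J_n). \tag{B.3}
$$

For $j\ge1$ define
$$
Z_j=\tilde I\Big(\sigma^{-j}\tilde J,\ \sum_{n\ge j}\sigma^{-n}J_n\Big)=\sum_lI_a(J_l,J_{l+j})+\sum_{j\le n<j+l}\langle J_l,J_n\rangle .
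$$
By periodicity, a state of charge $\sigma^{-j}\tilde J$ escapes at time $\phi-2\pi j$. The second argument of $Z_j$ is the total charge of the ancestors of $s$ present at that time. These do not escape then, so they stand to its left, and $Z_j\ge0$ by (a).

In $\sum_jZ_j$, the term $\langle J_l,J_n\rangle$ appears $\min(l,n)$ times. These terms cancel by antisymmetry. Hence the right side of (B.3) equals $2\sum_jZ_j$, which is even and non-negative. With (b), this proves the lemma for escaping states.

**Step 4: the other states.** Suppose that a state $K$ is still present when the next brane, $a+1$, enters. By (2.2) it produces a state of charge $T_{a+1}K$ with the same spin. By (2.4), its self-intersection in the new window is unchanged.

Repeat this at each entry. On the cone the direction of the charge stays fixed, while the sweeping half-line advances by $2\omega$ in each period. The state therefore escapes after finitely many entries, and Step 3 applies to it. ∎
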